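# Covering numbers and almost free families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that, for regular $\lambda>\theta=\kappa>\aleph_0$, the covering numbers $\operatorname{cov}(\mu,\theta,\kappa,2)$, $\mu<\lambda$, are all smaller than $\lambda$ if and only if a weak $\Delta$-system lemma holds at $\lambda$. We strengthen this to a min–max theorem: below every $\operatorname{cov}(\mu,\theta,\theta,2)$, each cardinal is the size of a $\theta^+$-free family in $[\mu]^{<\theta}$, and this range is optimal (Section 2). We prove the equivalence itself for each $\mu$ separately and for singular $\theta$ (Section 3). These are theorems of ZFC. We also extend both to regular $\kappa<\theta$, unless some set of fewer than $\theta$ regular cardinals above $\theta$ has a pcf whose size exceeds the first fixed point of the aleph function from $\theta$ on.

## Annotated Contents

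**1. Covering a set piece by piece**

[Under a mild pcf condition, a set of at most $\theta$ ordinals splits into few pieces so that each small subset of a piece is covered by a set from a given elementary submodel. The pieces themselves need not be covered. One partition serves all the submodels.]

**2. Almost free families below a covering number**

[If $\mu\le\lambda<\operatorname{cov}(\mu,\theta,\kappa,2)$, there are $\lambda$ members of $[\mu]^{<\kappa}$ any $\theta$ of which have a transversal (2.2). For pseudopowers this is due to Shelah, but it is open whether these covering numbers can be computed from pseudopowers. No hypothesis is needed when $\kappa=\theta$. For $\kappa<\theta$ see 2.1.]

**3. The two covering properties for $\kappa\le\theta$**

[For regular $\lambda>\mu$, we have $\operatorname{cov}(\mu,\theta,\kappa,2)<\lambda$ iff among any $\lambda$ members of $[\mu]^{<\kappa}$ there are $\lambda$ whose union has size $<\theta$ (3.1). The range of $\kappa,\theta$ is that of Section 2. This contains [Sh430, 3.1].]

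**4. Consequences, and the remaining case**

[We compare the Tukey types of the orders $[\mu]^{<\kappa}$, and obtain the answer to Fremlin's problem from a much weaker assumption. We then say what has not been proved.]

**Notation.** $\operatorname{cov}(\mu,\theta,\kappa,2)$ is the least size of a family $\mathcal P\subseteq[\mu]^{<\theta}$ such that each member of $[\mu]^{<\kappa}$ is included in a member of $\mathcal P$. So $\operatorname{cf}([\mu]^{<\theta})=\operatorname{cov}(\mu,\theta,\theta,2)$.

Gothic letters denote sets of regular cardinals, and $\mathfrak a$ is *progressive* if $|\mathfrak a|<\min\mathfrak a$. We put $J_{<\lambda}[\mathfrak a]=\{\mathfrak b\subseteq\mathfrak a:\max\operatorname{pcf}\mathfrak b<\lambda\}$ and $J_{\le\lambda}=J_{<\lambda^+}$, with $\max\operatorname{pcf}\emptyset=0$.

A *transversal* is a one-to-one choice function. A sequence $\langle a_\alpha:\alpha<\lambda\rangle$ is *$\theta^+$-free* if $\langle a_\alpha:\alpha\in Y\rangle$ has a transversal whenever $|Y|\le\theta$. It is *$\theta$-spread* if $|\bigcup_{\alpha\in W}a_\alpha|\ge\theta$ for every $W\in[\lambda]^\lambda$.

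Lastly, $\theta^\sharp$ is the least $\nu\ge\theta$ with $\nu=\aleph_\nu$.

## 1. Covering a Set Piece by Piece

The following results of Shelah are used without proof. For (a)–(c) and (f) see [Sh-g] or [AM].

**1.1 Fact.** *In* (a)–(d), *$\mathfrak a$ is non-empty and progressive.*

(a) *$\prod\mathfrak a/J_{<\lambda}[\mathfrak a]$ is $\lambda$-directed. The set $\operatorname{pcf}\mathfrak a$ has a largest member $\tau$, and $\prod\mathfrak a/J_{<\tau}[\mathfrak a]$ has true cofinality $\tau$.*

(b) *There are generators $\mathfrak b_\tau[\mathfrak a]\subseteq\mathfrak a$, for $\tau\in\operatorname{pcf}\mathfrak a$, with $\max\operatorname{pcf}\mathfrak b_\tau[\mathfrak a]=\tau$. Each $\mathfrak x\subseteq\mathfrak a$ is covered by finitely many $\mathfrak b_\tau[\mathfrak a]$ with $\tau\in\operatorname{pcf}\mathfrak x$.*

(c) *If $\mathfrak c\subseteq\operatorname{pcf}\mathfrak a$ is progressive, then $\operatorname{pcf}\mathfrak c\subseteq\operatorname{pcf}\mathfrak a$.*

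(d) ([Sh-g, II 2.3]) *If $\sup\mathfrak a<\tau=\operatorname{cf}\tau<\max\operatorname{pcf}\mathfrak a$, then $\tau\in\operatorname{pcf}\mathfrak b$ for some $\mathfrak b\subseteq[\min\mathfrak a,\sup\mathfrak a]$ with $|\mathfrak b|\le|\mathfrak a|$.*

(e) ([Sh-g, VIII 1.6], and [Sh430, 6.5] for countable cofinality) *Suppose $\operatorname{cf}\nu\le\theta<\nu$, and $\operatorname{pp}_\theta(\nu')<\nu$ for all large enough singular $\nu'<\nu$ of cofinality $\le\theta$. Then $\operatorname{pp}_\theta(\nu)=\operatorname{pp}(\nu)$.*

(f) *If $\partial\ge|\delta|$ is an infinite cardinal, then $\operatorname{cf}([\aleph_\delta]^{\le\partial})<\aleph_{\partial^{+4}}$.*

(g) ([Sh420, 1.5]) *Let $\partial,\lambda$ be regular with $\partial^+<\lambda$. There is a sequence $\langle C^\partial_\gamma:\gamma<\lambda\rangle$ such that stationarily many $\delta<\lambda$ have a cofinal subset $C$ of order type $\partial$ with $C\cap\eta\in\{C^\partial_\gamma:\gamma<\delta\}$ for all $\eta<\delta$.*

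For the rest of this section, $\mu$ is singular, $\kappa$ and $\lambda$ are regular, and
$$\operatorname{cf}\mu<\kappa\le\theta\le\mu<\lambda .$$
Let $R$ be the family of sets of at most $\mu$ regular cardinals from the interval $(\mu^+,\lambda)$.

**1.2 Definition.** $\lambda$ is *tame* (for $\mu,\theta,\kappa$) if for every $\mathfrak d\in R$ there is a cardinal $\chi<\lambda$ with the following property. For every $\mathfrak a\in[\mathfrak d]^{<\theta}$ there is a family of at most $\mu$ members of $J_{\le\chi}[\mathfrak d]$ such that each $\mathfrak x\in[\mathfrak a]^{<\kappa}$ is included in one of them.

**1.2A Remark.** We allow $\max\operatorname{pcf}\mathfrak a\ge\lambda$. This is the difficulty when $\kappa<\theta$: the covering number controls the pcf of sets of size $<\kappa$, while we have to deal with sets of size $\theta$.

The next claim is a form of [Sh-g, VIII 1.4]. We prove the version we need.

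**1.3 Claim.** *There are sets $F_{\mathfrak b}\subseteq\prod\mathfrak b$, for $\mathfrak b\in R$, such that:*

(a) *$|F_{\mathfrak b}|\le1+\max\operatorname{pcf}\mathfrak b$;*

(b) *if $\mathcal B\subseteq R$, $|\mathcal B|\le\mu$ and $g\in\prod\bigcup\mathcal B$, then some $f\ge g$ in $\prod\bigcup\mathcal B$ satisfies $f\restriction\mathfrak b\in F_{\mathfrak b}$ for all $\mathfrak b\in\mathcal B$.*

*Proof.* Let $F_\emptyset=\{\emptyset\}$. For $\mathfrak b\ne\emptyset$ we proceed by recursion on $\tau=\max\operatorname{pcf}\mathfrak b$. Fix generators for $\mathfrak b$, and a sequence $\langle g^{\mathfrak b}_\alpha:\alpha<\tau\rangle$ which is increasing and cofinal modulo $J_{<\tau}[\mathfrak b]$. For $\delta<\tau$ of cofinality $\mu^+$ and $\sigma\in\mathfrak b$ put
$$h^{\mathfrak b}_\delta(\sigma)=\min\Big\{\sup_{\alpha\in C}g^{\mathfrak b}_\alpha(\sigma): C\text{ a club of }\delta\text{ of order type }\mu^+\Big\}<\sigma .$$
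As $|\mathfrak b|\le\mu$, one club attains all these minima, and so does each club included in it. Let $F_{\mathfrak b}$ consist of the pointwise maxima of one $h^{\mathfrak b}_\delta$ and finitely many members of
$$\bigcup\{F_{\mathfrak b_\rho[\mathfrak b]}:\rho\in\tau\cap\operatorname{pcf}\mathfrak b\},$$
the latter extended by zero. Then (a) holds.

For (b), take an increasing continuous chain $\langle N_\xi:\xi<\mu^+\rangle$ of elementary submodels of a large $H(\Theta)$, each of size $\mu$, with $N_\xi\in N_{\xi+1}$ and $\mu+1\subseteq N_0$. Let $\mathcal B$, $g$ and the functions making the choices above belong to $N_0$. Put $N=\bigcup_\xi N_\xi$. For regular $\sigma>\mu^+$ put $f_\xi(\sigma)=\sup(N_\xi\cap\sigma)$ and $f(\sigma)=\sup(N\cap\sigma)$. Clearly $f\ge g$ on $\bigcup\mathcal B$. We prove $f\restriction\mathfrak b\in F_{\mathfrak b}$ for all non-empty $\mathfrak b\in R\cap N$, by induction on $\tau=\max\operatorname{pcf}\mathfrak b$.

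Let $\delta=f(\tau)$. For large $\xi$ the ordinals $f_\xi(\tau)$ belong to $N$ and form a club of $\delta$ of order type $\mu^+$. So $h=h^{\mathfrak b}_\delta$ is computed by a club $C\subseteq N$. Since $\mathfrak b\subseteq N$, it follows that $h\le f\restriction\mathfrak b$.

Choose $\xi$ such that $h(\sigma)<f_\xi(\sigma)$ whenever $h(\sigma)<f(\sigma)$. As $f_\xi\restriction\mathfrak b\in N$, for some $\alpha\in C$ the set
$$\mathfrak e=\{\sigma\in\mathfrak b:g^{\mathfrak b}_\alpha(\sigma)\le f_\xi(\sigma)\}$$
belongs to $J_{<\tau}[\mathfrak b]\cap N$. Since $g^{\mathfrak b}_\alpha\le h$, the functions $h$ and $f$ agree on $\mathfrak b\setminus\mathfrak e$. By 1.1(b) and elementarity, $\mathfrak e$ is covered by finitely many sets $\mathfrak b_\rho[\mathfrak b]\in N$ with $\rho<\tau$. So $f\restriction\mathfrak b$ is the maximum of $h$ and the restrictions of $f$ to these sets, and the induction hypothesis applies to them. $\blacksquare_{1.3}$

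**1.4 Definition.** (1) For $B\in[\lambda]^{<\lambda}$ fix a sequence $\langle B[\xi]:\xi<\sigma(B)\rangle$ with union $B$, as follows. If $B$ is finite, then $\sigma(B)=|B|$ and the $B[\xi]$ are singletons. If $B$ is infinite, then $\sigma(B)=\operatorname{cf}|B|$, the sequence is increasing, and $|B[\xi]|<|B|$.

(2) Fix also $\langle F_{\mathfrak b}:\mathfrak b\in R\rangle$ and generators for all members of $R$. A model $M\prec H(\Theta)$ is *suitable* if $M\cap\lambda$ is an ordinal, and $M$ contains $\mu,\theta,\kappa,\lambda$ and the functions making these choices.

If $M$ is suitable, then every member of $M$ of size $<\lambda$ is a subset of $M$.

**1.5 Lemma.** *Assume:*

(a) *$\lambda$ is tame;*

(b) *$Y\subseteq\lambda$, and either $|Y|<\theta$, or $|Y|=\theta$ and $\operatorname{cf}\theta\ge\kappa$;*

(c) *$s:Y\to\lambda$, and $\beta<s(\beta)$ for $\beta\in Y$;*

(d) *$\mathcal S\subseteq[\lambda]^{<\mu}$ and $|\mathcal S|\le\mu$.*

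*Then $Y$ has a partition into at most $\operatorname{cf}\mu$ pieces with the following property. Let $y$ be a subset of a piece, $|y|<\kappa$, let $M$ be suitable, and suppose $s[y]\subseteq S$ for some $S\in\mathcal S\cap M$. Then $y\subseteq c$ for some $c\in M\cap[\lambda]^{<\mu}$.*

**1.5A Remark.** Descending through sets of decreasing size comes from Shelah's proof of the cov vs. pp theorem [Sh-g, II 5.4]. See [Ei] for a treatment by filtrations. Covering only the small subsets of each piece is the idea behind [Sh430, 1.2].

*Proof.* For $\beta\in Y$ we define sets $B_k(\beta)\ni\beta$, $k<\omega$, starting with the ordinal $B_0(\beta)=s(\beta)$. Given the sets $B_k(\beta)$, put
$$\sigma_k(\beta)=\sigma(B_k(\beta)),\qquad \zeta_k(\beta)=\min\{\xi:\beta\in B_k(\beta)[\xi]\},$$
$$\mathfrak a_k=\{\sigma_k(\beta):\beta\in Y,\ \sigma_k(\beta)>\mu\}.$$
Since $|Y|\le\mu$, the function $f^-_k(\sigma)=\sup\{\zeta_k(\beta):\sigma_k(\beta)=\sigma\}$ belongs to $\prod\mathfrak a_k$. We shall choose $f_k\ge f_k^-$ in $\prod\mathfrak a_k$ and let
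$$B_{k+1}(\beta)=\begin{cases}B_k(\beta)[f_k(\sigma_k(\beta))]&\text{if }\sigma_k(\beta)>\mu,\\ B_k(\beta)[\zeta_k(\beta)]&\text{otherwise.}\end{cases}$$

To imitate this inside a model, define the following families, for $S\in\mathcal S$, $\varepsilon\le\mu$ and finite sequences $\bar g$ of functions. Let $A(S,\varepsilon,\langle\rangle)=S$, and
$$A(S,\varepsilon,\bar g^\frown\langle g\rangle)=\{B[\xi]:B\in A(S,\varepsilon,\bar g),\ \xi<\sigma(B),\text{ and either }\xi<\varepsilon\text{ or }(\sigma(B),\xi)\in g\}.$$
Each of them has size at most $|S|+|\varepsilon|+\aleph_0$.

Along with the $f_k$ we choose sets $G_k$, each consisting of at most $\mu$ sequences of $k$ functions, such that:

> $(*)_k$ If $y\in[Y]^{<\kappa}$, $M$ is suitable and $s[y]\subseteq S\in\mathcal S\cap M$, then there is $\bar g\in G_k\cap M$ such that $g_\ell(\sigma_\ell(\beta))=f_\ell(\sigma_\ell(\beta))$ whenever $\ell<k$, $\beta\in y$ and $\sigma_\ell(\beta)>\mu$.

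For such $\bar g$ and for $\beta\in y$, an immediate induction gives:

> $(**)_k$ We have $B_k(\beta)\in A(S,\varepsilon,\bar g)$, provided that $\zeta_\ell(\beta)<\varepsilon$ for all $\ell<k$ with $\sigma_\ell(\beta)\le\mu$. The proviso always holds for $\varepsilon=\mu$.

Let $G_0=\{\langle\rangle\}$. Suppose $G_k$ and the $f_\ell$, $\ell<k$, have been chosen. For each pair $(S,\bar g)\in\mathcal S\times G_k$ let
$$\mathfrak d=\mathfrak d(S,\bar g)=\{\sigma(B):B\in A(S,\mu,\bar g),\ \sigma(B)>\mu^+\}\in R,$$
and let $\chi<\lambda$ be the least witness of tameness for $\mathfrak d$. There is a family $\mathcal B(S,\bar g)\subseteq J_{\le\chi}[\mathfrak d]$ of size at most $\mu$ such that each member of $[\mathfrak a_k\cap\mathfrak d]^{<\kappa}$ is included in a member of $\mathcal B(S,\bar g)$.

[Why? If $|\mathfrak a_k\cap\mathfrak d|<\theta$, this is tameness. Otherwise $\operatorname{cf}\theta\ge\kappa$ by (b). Write $\mathfrak a_k\cap\mathfrak d$ as an increasing union of $\operatorname{cf}\theta$ sets of size $<\theta$, and apply tameness to each.]

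By 1.1(b) we may assume that each $\mathfrak b\in\mathcal B(S,\bar g)$ is a finite union of generators $\mathfrak b_\tau[\mathfrak d]$ with $\tau\le\chi$. This gives:

> $\otimes$ If $M$ is suitable, $S,\bar g\in M$ and $\mathfrak b\in\mathcal B(S,\bar g)$, then $F_{\mathfrak b}\subseteq M$.

[Why? We have $\mathfrak d\in M$, hence $\chi\in M$, hence $\chi+1\subseteq M$. So $\mathfrak b$ and $F_{\mathfrak b}$ belong to $M$, and $|F_{\mathfrak b}|<\lambda$. We do not need the family $\mathcal B(S,\bar g)$ to belong to $M$.]

Let $\mathcal B$ be the union of all the families $\mathcal B(S,\bar g)$, so $|\mathcal B|\le\mu$. By 1.3 there is $f\in\prod\bigcup\mathcal B$ such that $f\ge f_k^-$ on their common domain and $f\restriction\mathfrak b\in F_{\mathfrak b}$ for all $\mathfrak b\in\mathcal B$. Let $f_k$ agree with $f$ on $\mathfrak a_k\cap\bigcup\mathcal B$, and with $f_k^-$ on the rest of $\mathfrak a_k$.

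Let $e=f_k\restriction(\mathfrak a_k\cap\{\mu^+\})$. This function belongs to every suitable $M$, since if it is non-empty then $\mu^+<\lambda$ and so $\mu^++1\subseteq M$. Put
$$G_{k+1}=\{\bar g^\frown\langle e\cup(f\restriction\mathfrak b)\rangle:S\in\mathcal S,\ \bar g\in G_k,\ \mathfrak b\in\mathcal B(S,\bar g)\}.$$

To check $(*)_{k+1}$, let $y,S,M$ be given and take $\bar g$ from $(*)_k$. By $(**)_k$, the set $\{\sigma_k(\beta):\beta\in y,\ \sigma_k(\beta)>\mu^+\}$ is included in $\mathfrak a_k\cap\mathfrak d(S,\bar g)$. It has size $<\kappa$, so it is included in some $\mathfrak b\in\mathcal B(S,\bar g)$. By $\otimes$, the sequence $\bar g^\frown\langle e\cup(f\restriction\mathfrak b)\rangle$ belongs to $M$, and it is as required. This completes the recursion.

The cardinals $|B_k(\beta)|$ decrease strictly until $B_k(\beta)=\{\beta\}$. Let $k(\beta)$ be the first $k$ at which this happens. Let $\langle\mu_i:i<\operatorname{cf}\mu\rangle$ be cofinal in $\mu$. Choose $i(\beta)$ such that $\zeta_\ell(\beta)<\mu_{i(\beta)}$ for all $\ell<k(\beta)$ with $\sigma_\ell(\beta)\le\mu$. Partition $Y$ according to the pair $(k(\beta),i(\beta))$.

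Now let $y,S,M$ be as in the lemma, with $y$ inside the piece $(k,i)$. Take $\bar g$ from $(*)_k$. Then
$$c=\{\gamma<\lambda:\{\gamma\}\in A(S,\mu_i,\bar g)\}$$
belongs to $M$ and has size $<\mu$. By $(**)_k$ it includes $y$. $\blacksquare_{1.5}$

## 2. Almost Free Families Below a Covering Number

By [Sh-g, II 1.5A], every cardinal below $\operatorname{pp}(\mu)$ is the size of a $\mu^+$-free family of small subsets of $\mu$. The cov vs. pp theorem transfers this to covering by countable unions. It does not apply to covering by single sets, where the equality with pp is open (see [Sh430, §1] and [Ei]). Recently Shelah [Sh26] obtained $\mu^+$-free subsets of ${}^{\operatorname{cf}\mu}\mu$ of every size below $2^\mu$ for all strong limit singular $\mu$, including those of countable cofinality. Here $\mu$ is arbitrary, and we work directly from the covering number.

**2.1 Definition.** Let $\aleph_0<\kappa\le\theta$. We say that $\circledast(\theta,\kappa)$ holds if either

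(a) $\kappa=\theta$ (regular or singular); or

(b) $\kappa<\theta$, $\kappa$ is regular, and every set $\mathfrak a$ of fewer than $\theta$ regular cardinals above $\theta$ satisfies
$$\min\{|\operatorname{pcf}\mathfrak a|,\ \operatorname{cf}([\mathfrak a]^{<\kappa})\}\le\theta^\sharp .$$

**2.1A Observation.** *For regular uncountable $\kappa<\theta$, each of the following implies $\circledast(\theta,\kappa)$:*

(a) *$\rho^{<\kappa}\le\theta^\sharp$ for all $\rho<\theta$ (for instance, $\theta$ is strong limit);*

(b) *the interval $(\kappa,\theta)$ contains no fixed point of the aleph function;*

(c) *$|\operatorname{pcf}\mathfrak a|\le|\mathfrak a|^{\sharp}$ for every progressive $\mathfrak a$.*

*Proof.* Only (b) needs an argument. We show $\operatorname{cf}([\rho]^{<\kappa})<\theta^\sharp$ by induction on $\rho<\theta$. This is clear for $\rho\le\kappa$. If $\kappa<\rho=\aleph_\delta$, then $\partial=|\delta|+\kappa<\rho$, and by 1.1(f)
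$$\operatorname{cf}([\rho]^{<\kappa})\le\operatorname{cf}([\rho]^{\le\partial})\cdot\operatorname{cf}([\partial]^{<\kappa})\le\aleph_{\partial^{+4}}\cdot\operatorname{cf}([\partial]^{<\kappa})<\theta^\sharp.\qquad\blacksquare_{2.1\mathrm A}$$

Clause (c) is a very weak form of the pcf conjecture. We know of no model in which it fails.

**2.2 Theorem.** *Assume $\aleph_0<\kappa\le\theta\le\mu\le\lambda<\operatorname{cov}(\mu,\theta,\kappa,2)$ and $\circledast(\theta,\kappa)$. Then for some regular $\kappa_1\le\kappa$ there is a $\theta^+$-free sequence of $\lambda$ members of $[\mu]^{<\kappa_1}$.*

**2.2A Remark.** (1) Conversely, suppose $\lambda>\theta$ and there is a $\theta^+$-free sequence of $\lambda$ members of $[\mu]^{<\kappa}$. A set of size $<\theta$ includes fewer than $\theta$ of its terms, so $\lambda\le\operatorname{cov}(\mu,\theta,\kappa,2)$.

(2) The endpoint cannot be added in 2.2. By [LMS], GCH is consistent with $(\aleph_{\omega+1},\aleph_\omega)\twoheadrightarrow(\aleph_1,\aleph_0)$, relative to large cardinals. There $\operatorname{cf}([\aleph_\omega]^{<\aleph_1})=\aleph_{\omega+1}$, but among any $\aleph_{\omega+1}$ countable subsets of $\aleph_\omega$ there are $\aleph_1$ with countable union.

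(3) Take $\kappa=\theta=\mu$. For *every* singular $\mu$ and every $\lambda<\operatorname{cf}([\mu]^{<\mu})$ we get, in ZFC, a $\mu^+$-free sequence of $\lambda$ subsets of $\mu$ whose sizes are bounded below $\mu$.

The proof is given after 2.7.

**2.3 Observation.** *Assume $\aleph_0<\kappa\le\theta\le\mu<\lambda=\operatorname{cf}\lambda\le\operatorname{cov}(\mu,\theta,\kappa,2)$. There are a regular $\kappa_0\le\kappa$, equal to $\kappa$ if $\kappa$ is regular, and a cardinal $\mu_0\in[\theta,\mu]$ such that*
$$\operatorname{cf}\mu_0<\kappa_0<\mu_0\qquad\text{and}\qquad\operatorname{cov}(\mu_0,\mu_0,\kappa_0,2)\ge\lambda .$$

*Proof.* If $\kappa$ is singular, then $[\mu]^{<\kappa}$ is the union of the sets $[\mu]^{<\kappa_0}$ for regular uncountable $\kappa_0<\kappa$. As $\lambda>\kappa$ is regular, $\operatorname{cov}(\mu,\theta,\kappa_0,2)\ge\lambda$ for one of them. If $\kappa$ is regular, let $\kappa_0=\kappa$.

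Let $\mu_0\ge\theta$ be least with $\operatorname{cov}(\mu_0,\theta,\kappa_0,2)\ge\lambda$. For any set $c$ of size $<\mu_0$, fewer than $\lambda$ sets of size $<\theta$ suffice to cover the members of $[c]^{<\kappa_0}$. By regularity of $\lambda$ it follows that $\operatorname{cov}(\mu_0,\mu_0,\kappa_0,2)\ge\lambda>\mu_0$. In particular, the proper initial segments of $\mu_0$ do not form a covering family, so $\operatorname{cf}\mu_0<\kappa_0$. As $\kappa_0\le\mu_0$ is regular, $\kappa_0<\mu_0$. $\blacksquare_{2.3}$

**2.4 Claim.** *Assume $\circledast(\theta,\kappa)$ and $\theta\le\mu$. Let $\kappa_0\le\kappa$ be regular, with $\kappa_0=\kappa$ if $\kappa$ is regular, and let $\operatorname{cf}\mu<\kappa_0$. If $\mu<\lambda=\operatorname{cf}\lambda\le\operatorname{cov}(\mu,\mu,\kappa_0,2)$, then at least one of the following holds:*

(I) *$\max\operatorname{pcf}\mathfrak x\ge\lambda$ for some $\mathfrak x\subseteq(\mu,\lambda)$ of size $<\kappa$;*

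(II) *$\lambda$ is a limit cardinal, and there is a $\theta$-spread sequence of $\lambda$ members of $[\mu]^{<\kappa}$;*

(III) *$\lambda$ is tame for $\mu,\theta,\kappa_0$.*

*Proof.* Assume that (I) fails. First we show:

> $\oplus$ If $\mathfrak a\subseteq(\mu,\lambda)$ and $|\mathfrak a|<\theta$, there is a family $\mathcal C$ of at most $\mu$ subsets of $\mathfrak a$ with two properties. Each member of $[\mathfrak a]^{<\kappa}$ is included in a member of $\mathcal C$. For each $\mathfrak c\in\mathcal C$ there is $\mathfrak x\in[\mathfrak a]^{<\kappa}$ with $\max\operatorname{pcf}\mathfrak c\le\max\operatorname{pcf}\mathfrak x$.

If $\kappa=\theta$, take $\mathcal C=\{\mathfrak a\}$. So assume $\kappa=\kappa_0<\theta$. If $\operatorname{cf}([\mathfrak a]^{<\kappa})\le\mu$, take a cofinal subset of $[\mathfrak a]^{<\kappa}$ of size $\le\mu$. If $|\lambda\cap\operatorname{pcf}\mathfrak a|\le\mu$, cover each $\mathfrak x\in[\mathfrak a]^{<\kappa}$ as in 1.1(b). Since (I) fails, only generators with index below $\lambda$ are used, and they have at most $\mu$ finite unions.

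One of these two cases occurs. If $\mu=\aleph_\mu$, then $\mu\ge\theta^\sharp$, and we use $\circledast(\theta,\kappa)$. Otherwise $\mu=\aleph_\delta$ with $\partial=|\delta|+\kappa<\mu$. By 1.1(f), $\lambda\le\operatorname{cf}([\mu]^{\le\partial})<\aleph_{\partial^{+4}}$, so there are fewer than $\mu$ cardinals below $\lambda$. This proves $\oplus$.

For $\mathfrak d\in R$ put $\gamma(\mathfrak d)=\sup\{\max\operatorname{pcf}\mathfrak x:\mathfrak x\in[\mathfrak d]^{<\kappa}\}\le\lambda$. If $\gamma(\mathfrak d)<\lambda$ for all $\mathfrak d\in R$, then by $\oplus$ the cardinals $\gamma(\mathfrak d)$ witness (III).

Otherwise fix $\mathfrak d\in R$ with $\gamma(\mathfrak d)=\lambda$. Then $\lambda$ is a limit cardinal. For $\alpha<\lambda$ choose $\mathfrak x_\alpha\in[\mathfrak d]^{<\kappa}$ with $\max\operatorname{pcf}\mathfrak x_\alpha>\alpha$. By $\oplus$ and the regularity of $\lambda$, we have $\gamma(\mathfrak a)<\lambda$ for every $\mathfrak a\in[\mathfrak d]^{<\theta}$. So $\langle\mathfrak x_\alpha:\alpha<\lambda\rangle$ is $\theta$-spread. Since $|\mathfrak d|\le\mu$, (II) holds. $\blacksquare_{2.4}$

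With $\theta\le\mu$ fixed, let $\operatorname{Fr}_\kappa(\lambda)$ say that there is a $\theta^+$-free sequence of $\lambda$ members of $[\mu]^{<\kappa}$. Any set of size $\mu$ may replace $\mu$ here, and the property passes down to smaller $\lambda$.

**2.5 Claim.** *Assume $\operatorname{cf}\mu<\kappa=\operatorname{cf}\kappa\le\theta\le\mu\le\lambda<\operatorname{cov}(\mu,\mu,\kappa,2)$. If $\lambda^+$ is tame for $\mu,\theta,\kappa$, then $\operatorname{Fr}_\kappa(\lambda)$ holds.*

*Proof.* We use Section 1 with $\lambda^+$ in place of $\lambda$. Let $M$ be suitable, with $\lambda+1\subseteq M$ and $|M|=\lambda$. By recursion on $\alpha<\lambda$ choose $a_\alpha\in[\mu]^{<\kappa}$ such that
$$a_\alpha\not\subseteq\bigcup\{a_\beta:\beta\in c\cap\alpha\}\quad\text{for every }c\in M\text{ with }|c|<\mu.\tag{$*$}$$
This is possible: there are at most $\lambda<\operatorname{cov}(\mu,\mu,\kappa,2)$ such unions, and each has size at most $|c|\cdot\kappa<\mu$.

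Let $Y\subseteq\lambda$ satisfy 1.5(b). Apply 1.5 with $s$ constantly $\lambda$ and $\mathcal S=\{\{\lambda\}\}$, and let $Z$ be a piece. For $\alpha\in Z$ we have $a_\alpha\not\subseteq\bigcup_{\beta\in Z\cap\alpha}a_\beta$.

[Why? Otherwise $a_\alpha\subseteq\bigcup_{\beta\in y}a_\beta$ for some $y\in[Z\cap\alpha]^{<\kappa}$. By 1.5, $y$ is included in some $c\in M$ of size $<\mu$, contradicting $(*)$.]

Choosing from each $a_\alpha$ a point outside this union gives a transversal on $Z$.

Let $\partial=\operatorname{cf}\mu+\operatorname{cf}\theta$ if $\operatorname{cf}\theta<\kappa$, and $\partial=\operatorname{cf}\mu$ otherwise. Then $\partial<\kappa$. A set of size $\theta$ is a union of $\operatorname{cf}\theta$ smaller sets. Hence every $Y\in[\lambda]^{\le\theta}$ splits into at most $\partial$ sets, each carrying a transversal. So $\langle a_\alpha\times\partial:\alpha<\lambda\rangle$ is $\theta^+$-free. $\blacksquare_{2.5}$

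**2.6 Claim.** *Let $\kappa\le\theta\le\mu$, with $\kappa$ regular and uncountable.*

(1) *If $\nu$ is singular and $\operatorname{Fr}_\kappa(\chi)$ holds for all $\chi<\nu$, then $\operatorname{Fr}_\kappa(\nu)$ holds.*

(2) *If $\operatorname{Fr}_\kappa(\nu)$ holds, $\mathfrak a\subseteq(\mu,\nu]$, $|\mathfrak a|<\kappa$ and $\mu\le\lambda<\max\operatorname{pcf}\mathfrak a$, then $\operatorname{Fr}_\kappa(\lambda)$ holds.*

*Proof.* (1) Partition $\nu$ into sets $X_i$, $i<\operatorname{cf}\nu$, each of size $<\nu$. Take $\theta^+$-free sequences $\langle e_i:i<\operatorname{cf}\nu\rangle$ and $\langle e^i_\alpha:\alpha\in X_i\rangle$ in $[\mu]^{<\kappa}$. Assign $e_i\times e^i_\alpha$ to $\alpha\in X_i$. Pairing the transversals shows that the resulting sequence is $\theta^+$-free.

(2) The functions $f_\alpha$ below are constructed as in [Sh-g, II 1.5A]. The ideal $J=J_{\le\lambda}[\mathfrak a]$ is proper, and $\prod\mathfrak a/J$ is $\lambda^+$-directed. For each limit $\delta\le\lambda$ of cofinality $\le\theta$, fix a cofinal set $D_\delta\subseteq\delta$ of order type $\operatorname{cf}\delta$. As $\theta<\min\mathfrak a$, we can choose a $<_J$-increasing sequence $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod\mathfrak a$ such that
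$$\sup\{f_\gamma:\gamma\in D_\delta\cap\alpha\}<_Jf_\alpha\quad\text{for all such }\delta\text{ and all }\alpha<\lambda.$$

We claim that for each $Y\in[\lambda]^{\le\theta}$ there are sets $\mathfrak s_\alpha\in J$, $\alpha\in Y$, such that the graphs of the functions $f_\alpha\restriction(\mathfrak a\setminus\mathfrak s_\alpha)$ are pairwise disjoint. We use induction on $\delta=\sup\{\alpha+1:\alpha\in Y\}$. The case $\delta=0$ is empty.

If $\delta=\gamma+1$, apply the induction hypothesis to $Y\cap\gamma$. Add $\{\sigma:f_\alpha(\sigma)\ge f_\gamma(\sigma)\}$ to each $\mathfrak s_\alpha$, and put $\mathfrak s_\gamma=\emptyset$.

If $\delta$ is a limit, then $\operatorname{cf}\delta\le\theta$. Let $\langle\gamma_i:i<\operatorname{cf}\delta\rangle$ enumerate $D_\delta$ increasingly, and put $u_i=\sup_{j<i}f_{\gamma_j}$. Let $Y_i$ be the set of $\alpha\in Y$ for which $i$ is least with $\alpha\le\gamma_i$. For $\alpha\in Y_i$ we have $u_i<_Jf_\alpha\le_Ju_{i+1}$. Apply the induction hypothesis to each $Y_i$, and enlarge $\mathfrak s_\alpha$ so that both inequalities hold outside it. As the $u_i$ are pointwise non-decreasing, the claim follows.

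Now let $\langle e_\xi:\xi<\nu\rangle$ witness $\operatorname{Fr}_\kappa(\nu)$, and put
$$a_\alpha=\bigcup_{\sigma\in\mathfrak a}\{\sigma\}\times e_{f_\alpha(\sigma)}.$$
Then $|a_\alpha|<\kappa$. Given $Y\in[\lambda]^{\le\theta}$, pick $\sigma_\alpha\in\mathfrak a\setminus\mathfrak s_\alpha$ and let $\xi_\alpha=f_\alpha(\sigma_\alpha)$. The pairs $(\sigma_\alpha,\xi_\alpha)$ are distinct. Let $t$ be a transversal of the $e_\xi$ for $\xi\in\{\xi_\alpha:\alpha\in Y\}$. Then $\alpha\mapsto(\sigma_\alpha,t(\xi_\alpha))$ is a transversal on $Y$. $\blacksquare_{2.6}$

For regular uncountable $\partial\le\mu^+$, call a cardinal $\chi\ge\mu$ *$\partial$-closed* if $\max\operatorname{pcf}\mathfrak a\le\chi$ for every $\mathfrak a\subseteq(\mu,\chi]$ of size $<\partial$.

**2.7 Claim.** *Suppose $\lambda\ge\mu$ is not $\partial$-closed. Then there are a singular $\nu\in(\mu,\lambda]$ which is a limit of $\partial$-closed cardinals, and a set $\mathfrak a\subseteq(\mu,\nu)$ cofinal in $\nu$, with $|\mathfrak a|<\partial$ and $\max\operatorname{pcf}\mathfrak a>\lambda$.*

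*Proof.* Choose $\mathfrak a\subseteq(\mu,\lambda]$ of size $<\partial$ with $\max\operatorname{pcf}\mathfrak a>\lambda$ and with $\nu=\sup\mathfrak a$ least possible. A largest element of $\mathfrak a$ could be deleted, which would lower the supremum. So there is none, and $\nu$ is singular.

Given a cardinal $\xi\in[\mu,\nu)$, put
$$\chi=\xi+\sup\{\max\operatorname{pcf}\mathfrak b:\mathfrak b\subseteq(\mu,\xi],\ |\mathfrak b|<\partial\}.$$
By the minimality of $\nu$ we have $\chi\le\lambda$.

To see that $\chi$ is $\partial$-closed, let $\mathfrak c\subseteq(\mu,\chi]$ have size $<\partial$. We may assume $\chi\notin\mathfrak c$. Each $\tau\in\mathfrak c$ belongs to $\operatorname{pcf}\mathfrak b^\tau$ for some $\mathfrak b^\tau\subseteq(\mu,\xi]$ of size $<\partial$: take $\{\tau\}$ if $\tau\le\xi$, and use 1.1(d) otherwise. The union $\mathfrak b$ of these sets has size $<\partial$. By 1.1(c), $\max\operatorname{pcf}\mathfrak c\le\max\operatorname{pcf}\mathfrak b\le\chi$.

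Lastly, $\chi<\nu$, since otherwise $\max\operatorname{pcf}\mathfrak a\le\chi\le\lambda$. $\blacksquare_{2.7}$

*Proof of 2.2.* Apply 2.3 to $\lambda^+$, and replace $\mu$ by $\mu_0$. So we may assume that $\operatorname{cf}\mu<\kappa_0<\mu$ and $\lambda<\operatorname{cov}(\mu,\mu,\kappa_0,2)$. Let $\partial=\kappa$ if $\kappa$ is regular, and $\partial=\theta^+$ if $\kappa=\theta$ is singular.

Let $\chi\in[\mu,\lambda]$ be $\partial$-closed. For the successor cardinal $\chi^+$, possibilities (I) and (II) of 2.4 both fail. So $\chi^+$ is tame, and 2.5 gives $\operatorname{Fr}_{\kappa_0}(\chi)$. If $\lambda$ itself is $\partial$-closed, we are done. Otherwise take $\nu$ and $\mathfrak a$ from 2.7. By 2.6(1), $\operatorname{Fr}_{\kappa_0}(\nu)$ holds.

**First case: $\kappa$ is regular.** Then $|\mathfrak a|<\kappa=\kappa_0$, and 2.6(2) gives $\operatorname{Fr}_\kappa(\lambda)$.

**Second case: $\kappa=\theta$ is singular.** Since $\nu$ is a limit of $\theta^+$-closed cardinals, the assumption of 1.1(e) holds. For the same reason, bounded subsets of $\mathfrak a$ have $\max\operatorname{pcf}<\nu$, so $\mathfrak a$ witnesses $\operatorname{pp}_\theta(\nu)>\lambda$. Hence $\operatorname{pp}(\nu)>\lambda$, and we may choose $\mathfrak a\subseteq(\mu,\nu)$ anew with $|\mathfrak a|=\operatorname{cf}\nu$ and $\max\operatorname{pcf}\mathfrak a>\lambda$.

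As $\operatorname{cf}\nu\le\theta$ and $\theta$ is singular, $\kappa_1=\kappa_0+(\operatorname{cf}\nu)^+$ is smaller than $\theta$. Now 2.6(2) gives $\operatorname{Fr}_{\kappa_1}(\lambda)$. $\blacksquare_{2.2}$

## 3. The Two Covering Properties for $\kappa\le\theta$

Conditions (A) and (B) below arose in the work of Rubin and Shelah on $\Delta$-systems in trees [RuSh117]. In [Sh430, 3.1] it is shown, for regular $\theta=\kappa$, that (A) holds for all $\mu<\lambda$ iff (B) holds for all $\mu<\lambda$. Remark 3.1A(2) there anticipates a generalization in which $\theta$ and $\kappa$ differ.

**3.1 Theorem.** *Assume $\aleph_0<\kappa\le\theta\le\mu<\lambda=\operatorname{cf}\lambda$ and $\circledast(\theta,\kappa)$. The following are equivalent:*

(A) *$\operatorname{cov}(\mu,\theta,\kappa,2)<\lambda$;*

(B) *for any $\langle a_\alpha:\alpha<\lambda\rangle$ in $[\mu]^{<\kappa}$ there is $W\in[\lambda]^\lambda$ with $|\bigcup_{\alpha\in W}a_\alpha|<\theta$.*

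**3.1A Remark.** If $\lambda<\operatorname{cov}(\mu,\theta,\kappa,2)$, then 2.2 already refutes (B). The endpoint is what needs further work. In the third case below, the idea of covering a part of $W$ along an approachable ordinal is taken from the proof of [Sh430, 3.1].

*Proof.* **(A)$\Rightarrow$(B).** As $\lambda$ is regular, some member of a covering family of size $<\lambda$ includes $\lambda$ of the $a_\alpha$.

**$\neg$(A)$\Rightarrow\neg$(B).** We need a $\theta$-spread sequence. By 2.3 we may assume $\operatorname{cf}\mu<\kappa_0<\mu$ and $\operatorname{cov}(\mu,\mu,\kappa_0,2)\ge\lambda$. We go through the possibilities of 2.4.

**First case: (I) holds.** Let $\mathfrak x$ witness this, and let $\nu=\sup\mathfrak x$. Then $\mu<\nu<\lambda\le\operatorname{cov}(\mu,\theta,\kappa,2)$. By 2.2 there is a $\theta^+$-free sequence $\langle e_\xi:\xi<\nu\rangle$ in $[\mu]^{<\kappa_1}$, for some regular $\kappa_1\le\kappa$. Increasing $\kappa_1$, we may assume $|\mathfrak x|<\kappa_1$.

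If $\max\operatorname{pcf}\mathfrak x>\lambda$, then 2.6(2) gives a $\theta^+$-free sequence of length $\lambda$, and such a sequence is $\theta$-spread.

If $\max\operatorname{pcf}\mathfrak x=\lambda$, let $\langle f_\alpha:\alpha<\lambda\rangle$ be increasing and cofinal in $\prod\mathfrak x/J_{<\lambda}[\mathfrak x]$. Put $a_\alpha=\bigcup_{\sigma\in\mathfrak x}e_{f_\alpha(\sigma)}\in[\mu]^{<\kappa_1}$. Let $u\in[\mu]^{<\theta}$. By freeness, $X=\{\xi:e_\xi\subseteq u\}$ has size $<\theta$. So $g(\sigma)=\sup(X\cap\sigma)$ defines a member of $\prod\mathfrak x$. If $a_\alpha\subseteq u$ then $f_\alpha\le g$, and this holds for only boundedly many $\alpha$. So the sequence is $\theta$-spread.

**Second case: (II) holds.** There is nothing to prove.

**Third case: $\lambda$ is tame for $\mu,\theta,\kappa_0$.** For each regular $\partial<\mu$ fix a sequence $\langle C^\partial_\gamma:\gamma<\lambda\rangle$ as in 1.1(g). Choose $M_\alpha$ and $a_\alpha$, for $\alpha<\lambda$, such that:

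(a) $\langle M_\alpha:\alpha<\lambda\rangle$ is an increasing continuous chain of suitable models of size $<\lambda$, and $\alpha\subseteq M_\alpha$;

(b) all the sequences $\langle C^\partial_\gamma:\gamma<\lambda\rangle$ belong to $M_0$;

(c) $a_\alpha\in[\mu]^{<\kappa_0}$, and $a_\alpha$ is included in no member of $M_\alpha\cap[\mu]^{<\mu}$;

(d) $\langle a_\beta:\beta\le\alpha\rangle\in M_{\alpha+1}$.

Clause (c) can be met because $|M_\alpha|<\operatorname{cov}(\mu,\mu,\kappa_0,2)$.

Suppose toward a contradiction that $W\in[\lambda]^\lambda$ and that $u=\bigcup_{\alpha\in W}a_\alpha$ has size $<\theta$. Let $\partial=\max\{\kappa_0,|u|^+\}$. This is regular and at most $\theta$, so $\partial<\mu$. By 1.1(g) there is $\delta=\sup(W\cap\delta)$ with a cofinal subset $C$ of order type $\partial$ whose proper initial segments are all among the $C^\partial_\gamma$, $\gamma<\delta$. For $\beta<\delta$ put $s(\beta)=\min(C\setminus(\beta+1))$.

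We choose $\beta_i\in W\cap\delta$ by recursion on $i<\partial$. Given $\beta_j$ for $j<i$, put
$$\eta_i=\sup_{j<i}(s(\beta_j)+1)<\delta,\qquad S_i=C\cap\eta_i .$$
Pick $\gamma<\delta$ with $S_i=C^\partial_\gamma$, and choose $\beta_i\in W\cap\delta$ above both $\gamma$ and $\eta_i$. The $\beta_i$ increase, and by (a), (b) and (d),
$$S_i\in M_{\beta_i}\qquad\text{and}\qquad\langle a_\beta:\beta\le\eta_i\rangle\in M_{\beta_i}.$$

Apply 1.5 to $Y=\{\beta_i:i<\partial\}$, $s\restriction Y$ and $\mathcal S=\{S_i:i<\partial\}$. Clause 1.5(b) holds because $\partial\ge\kappa_0$ is regular. Since $\operatorname{cf}\mu<\partial$, some piece $Z$ has size $\partial$.

As $|u|<\partial$, it is impossible that each $a_\beta$, $\beta\in Z$, has a point outside the earlier ones. So there are $\beta_i\in Z$ and $y\in[Z\cap\beta_i]^{<\kappa_0}$ with
$$a_{\beta_i}\subseteq\bigcup_{\beta\in y}a_\beta .$$
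We have $y\subseteq\eta_i$ and $s[y]\subseteq S_i\in\mathcal S\cap M_{\beta_i}$. By 1.5, $y\subseteq c$ for some $c\in M_{\beta_i}$ of size $<\mu$. Then $\bigcup\{a_\beta:\beta\in c\cap\eta_i\}$ belongs to $M_{\beta_i}$, has size $<\mu$, and includes $a_{\beta_i}$. This contradicts (c). $\blacksquare_{3.1}$

## 4. Consequences, and the Remaining Case

The two conclusions below use only the case $\kappa=\theta$, so they are theorems of ZFC. For related families in $[\aleph_\omega]^{\aleph_0}$, obtained from scales, see [KMS].

**4.1 Conclusion.** *Let $\kappa$ be regular and uncountable.*

(1) *If $\kappa\le\mu\le\lambda<\operatorname{cf}([\mu]^{<\kappa})$, then $([\lambda]^{<\kappa},\subseteq)$ and $([\mu]^{<\kappa},\subseteq)$ are Tukey equivalent.*

(2) *Among cardinals $\mu\ge\kappa$ with $\mu<\operatorname{cf}([\mu]^{<\kappa})$, the cofinality of $[\mu]^{<\kappa}$ is a complete invariant of its Tukey type.*

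*Proof.* (1) The inclusion of $[\mu]^{<\kappa}$ in $[\lambda]^{<\kappa}$ sends unbounded sets to unbounded sets. For the other direction, take $\langle a_\alpha:\alpha<\lambda\rangle$ from 2.2 and map $x\in[\lambda]^{<\kappa}$ to $\bigcup_{\alpha\in x}a_\alpha$. If the image of $x$ is included in $u\in[\mu]^{<\kappa}$, then $x\subseteq\{\alpha:a_\alpha\subseteq u\}$, and this set has size $<\kappa$. So this map also sends unbounded sets to unbounded sets.

(2) Tukey equivalent orders have the same cofinality. The converse is (1). $\blacksquare_{4.1}$

In [Sh430, 3.2], Fremlin's problem is answered by showing that $\operatorname{cf}([\lambda]^{\le\aleph_0})=\lambda$ for real valued measurable $\lambda$. The proof goes through (B), so it needs $\lambda$ sets with countable union. In fact $\aleph_1$ sets suffice.

**4.2 Conclusion.** *Let $\kappa$ be regular and uncountable.*

(1) *Let $\kappa\le\mu\le\lambda$. Suppose that every sequence of $\lambda$ members of $[\mu]^{<\kappa}$ has $\kappa$ terms whose union has size $<\kappa$. Then $\operatorname{cf}([\mu]^{<\kappa})\le\lambda$.*

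(2) *If $\lambda>\kappa$, $\operatorname{cf}\lambda\ge\kappa$, and the assumption of* (1) *holds for every $\mu\in[\kappa,\lambda)$, then $\operatorname{cf}([\lambda]^{<\kappa})=\lambda$.*

*Proof.* (1) Such $\kappa$ terms have no transversal, so this follows from 2.2.

(2) Every member of $[\lambda]^{<\kappa}$ is bounded in $\lambda$, so (1) gives the upper bound. The lower bound is obvious. $\blacksquare_{4.2}$

We have not proved 2.2 or 3.1 for $\kappa<\theta$ without $\circledast(\theta,\kappa)$, and we have not settled the cov vs. pp problem. The hypothesis is used only to obtain $\oplus$ in 2.4. The next observation gives a different sufficient condition for the failure of (B).

**4.3 Observation.** *Let $\kappa\le\theta<\mu\le\lambda$. Suppose $\mathcal P\subseteq[\lambda]^{<\mu}$ has size less than $\operatorname{cov}(\mu,\mu,\kappa,2)$, and every $W\in[\lambda]^\lambda$ meets some member of $\mathcal P$ in at least $\theta$ points. Then there is a $\theta$-spread sequence of $\lambda$ members of $[\mu]^{<\kappa}$.*

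*Proof.* Choose the $a_\alpha$ as in $(*)$ of 2.5, with $c$ ranging over $\mathcal P$. Then $\langle a_\alpha:\alpha\in c\rangle$ has a transversal for every $c\in\mathcal P$. $\blacksquare_{4.3}$

In particular, suppose (B) holds although $\lambda<\operatorname{cov}(\mu,\mu,\kappa,2)$. Then $\circledast(\theta,\kappa)$ fails, and in addition the revised power $\lambda^{[\partial]}$ of [Sh460] exceeds $\lambda$ for every regular $\partial\in[\theta,\mu)$.

**4.4 Problem.** Can $\circledast(\theta,\kappa)$ be omitted from 2.2 and 3.1?

## References

[AM] U. Abraham and M. Magidor, *Cardinal arithmetic*, in Handbook of Set Theory, Springer, 2010, pp. 1149–1227.

[Ei] T. Eisworth, *Covering numbers and pcf theory*, arXiv:2611.17157 (2026).

[KMS] M. Kojman, D. Milovich and S. Spadaro, *Noetherian type in topological products*, Israel Journal of Mathematics **202** (2014), 195–225.

[LMS] J.-P. Levinski, M. Magidor and S. Shelah, *Chang's conjecture for $\aleph_\omega$*, Israel Journal of Mathematics **69** (1990), 161–172.

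[RuSh117] M. Rubin and S. Shelah, *Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees*, Annals of Pure and Applied Logic **33** (1987), 43–81.

[Sh-g] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.

[Sh420] S. Shelah, *Advances in cardinal arithmetic*, in Finite and Infinite Combinatorics in Sets and Logic, Kluwer, 1993, pp. 355–383.

[Sh430] S. Shelah, *Further cardinal arithmetic*, Israel Journal of Mathematics **95** (1996), 61–114.

[Sh460] S. Shelah, *The generalized continuum hypothesis revisited*, Israel Journal of Mathematics **116** (2000), 285–321.

[Sh26] S. Shelah, *Super black boxes revisited*, arXiv:2602.09592 (2026).
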